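\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A Gibbons-Maldacena-Nunez no-go theorem without symmetry from the Raychaudhuri equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Raychaudhuri equation a lower bound on the mean violation of the strong energy condition in the past of any observer in a globally hyperbolic spacetime. The bound involves only the observer's proper time, the area of the observer's horizon and the spacetime volume of the observer's past. It needs no symmetry, no split into external and internal directions and no field equations, and de Sitter space saturates it asymptotically. As applications, we extend the Gibbons-Maldacena-Nunez theorem to de Sitter compactifications with arbitrary bounded distortions of the metric, and to power-law acceleration with bounded moduli that depend on all coordinates.
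\end{abstract}

\maketitle

Accelerated expansion is hard to obtain from a theory with extra dimensions. The basic obstruction is the theorem of Gibbons, Maldacena and Nunez (GMN) \cite{Gibbons,MN}: a static compactification to an accelerating universe must violate the higher dimensional strong energy condition (SEC). Das, Haque and Underwood studied such backgrounds with the null Raychaudhuri equation \cite{DHU}. Faruk then showed that this equation reproduces the GMN theorem, in the form of an averaged SEC violation \cite{Faruk}.

Time-dependent internal spaces were treated by Steinhardt and Wesley \cite{SW} and by Russo and Townsend \cite{RT1,RT2}. Most recently, Tonioni excluded cosmic horizons under a strengthened SEC \cite{Tonioni}. All these results assume an exactly homogeneous and isotropic external space. The derivation from a geometric identity suggests that this symmetry should not be essential.

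In this article we remove it. Let $A$ be the area of an observer's event horizon, and let $V$ be the spacetime volume that the observer has seen after a proper time $T$. In a de Sitter (dS) phase $V$ grows linearly with $T$. We show that the SEC forces quadratic growth, and that any slower growth requires an SEC violation of mean size at least of order $(AT/V)^2$. The exponent two is optimal, and so is the constant in the bound on the maximal violation. The hypotheses concern only events that the observer can see.

The closest mathematical results assume a lower bound on the Ricci tensor. Treude and Grant bound the growth of volumes to the future of a hypersurface \cite{TG}. This already excludes exponential expansion if one controls the whole future of a region, including events beyond the horizon. Cavalletti and Mondino bound the volume of a spacelike hypersurface by the spacetime volume of a geodesic cone \cite{CM}. For cosmological spacetimes obeying the SEC, Minguzzi has shown that a horizon makes the volume carried by maximally aging observers diverge at least linearly in their allowed delay, with a slope bounded below by the horizon area \cite{Minguzzi}. That relation between flux and horizon area also drives our argument. What we add is an inequality for an arbitrary observer at finite time that assumes no energy condition and measures its violation, together with the sharp dS constant and the consequences for compactifications.

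Sections I--III review the energy conditions, the Raychaudhuri equation and the GMN theorem. The results are derived in Section IV.

\section{A brief review of energy conditions}

Throughout, $(M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $D\geq3$. The SEC requires $R_{MN}u^Mu^N\geq0$ for every timelike $u$. The null energy condition (NEC) requires the same for every null vector. We measure the violation of the SEC at a point by
\begin{equation}
\rho=\sup_{u^2=-1}\max\{0,\,-R_{MN}u^Mu^N\}.
\end{equation}
The SEC is the statement $\rho=0$.

If the NEC fails at a point, then $\rho=\infty$ nearby, and our lower bounds on $\rho$ hold trivially. If the NEC holds, $\rho$ is locally bounded. To see this, write $u=\frac12(e^{\alpha}l_++e^{-\alpha}l_-)$ with $l_\pm=e_0\pm e_1$, where $e_0$ is a fixed unit timelike field and $e_1$ is a unit vector orthogonal to it. Then $R_{MN}u^Mu^N\geq\frac12R_{MN}l_+^Ml_-^N$.

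In dS$_D$ we have $\rho=(D-1)H^2$. In Einstein gravity with $8\pi G_D=1$, SEC matter and a potential $U$, we have $\rho\leq2\max\{U,0\}/(D-2)$. Lower bounds on $\rho$ are then lower bounds on the potential.

For a region $W$ of volume $V$ and $D/2<k<\infty$, define
\begin{equation}
\|\rho\|_k=\Big(\frac1V\int_W\rho^k\Big)^{1/k},\quad
C_k=\frac{(D-1)(2k-1)}{2k-D}.
\end{equation}
We also set $\|\rho\|_\infty=\sup_W\rho$ and $C_\infty=D-1$. From now on $k$ is any number in $(D/2,\infty]$.

\section{The timelike Raychaudhuri equation}

Let $\Sigma$ be a smooth spacelike Cauchy surface and $q$ an event to its future. Put
\begin{equation}
W=I^-(q)\cap I^+(\Sigma),\qquad V=\Vol(W).
\end{equation}
Let $\ell(z,z')$ be the largest proper time of a future-directed causal curve from $z$ to $z'$, or zero if there is none. Write $\ell(z)=\ell(z,q)$.

We use the following standard facts \cite{BEE}. The closure of $W$ is compact. The function $\ell$ is continuous and obeys the reverse triangle inequality. Every $z\in I^-(q)$ is joined to $q$ by a maximizing geodesic. An interior point of such a geodesic is not conjugate to $q$, and is joined to $q$ by no other maximizer. In addition, $\ell(z)$ is locally Lipschitz on $I^-(q)$ \cite{McCann}.

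For a past-directed unit vector $v$ at $q$, let $b(v)$ be the largest $s$ up to which the geodesic $\exp_q(sv)$ maximizes and has not crossed $\Sigma$. The pairs $(s,v)$ with $0<s<b(v)$ are coordinates on $W$, apart from the image of the graph $s=b(v)$, which has measure zero. Write the volume element as $J(s,v)\,ds\,dv$. The expansion $\theta=\partial_s\ln J$ equals $(D-1)/s+O(s)$ near $q$ and obeys
\begin{equation}
\frac{d\theta}{ds}=-\frac{\theta^2}{D-1}-\sigma^2-R_{MN}u^Mu^N .
\end{equation}
Here $u$ is the unit tangent and $\sigma$ is the shear. The excess of $\theta$ over its flat value,
\begin{equation}
\psi=\max\{0,\;\theta-(D-1)/s\},
\end{equation}
vanishes at $s=0$. Wherever $\psi>0$ it satisfies
\begin{equation}
\psi'+\frac{\psi^2}{D-1}+\frac{2\psi}{s}\leq\rho.\label{ric}
\end{equation}
The next estimate is that of Petersen and Wei \cite{PW}, transcribed to timelike geodesics. See \cite{BSC} for other Lorentzian uses of their method.

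\begin{lemma}\label{l1}
$\displaystyle\int_W\psi\leq V\sqrt{C_k\|\rho\|_k}$.
\end{lemma}

\begin{proof}
For $k=\infty$, \eqref{ric} prevents $\psi$ from rising above $\sqrt{(D-1)\|\rho\|_\infty}$. For finite $k$, \eqref{ric} and $J'=\theta J$ give
\begin{align}
\frac{(\psi^{2k-1}J)'}{2k-1}\leq{}&\rho\,\psi^{2k-2}J-\frac{\psi^{2k}J}{C_k}\nonumber\\
&-\Big(2-\frac{D-1}{2k-1}\Big)\frac{\psi^{2k-1}J}{s}.
\end{align}
The last term is nonpositive because $2k>D$. Integrate from $0$ to any $s_1<b(v)$ and drop the nonnegative boundary term. This gives $\int\psi^{2k}J\leq C_k\int\rho\,\psi^{2k-2}J$. By H\"older's inequality, $\int\psi^{2k}J\leq C_k^k\int\rho^kJ$. Now let $s_1\to b(v)$, integrate over $v$, and apply H\"older's inequality once more.
\end{proof}

\section{The Gibbons-Maldacena-Nunez no-go theorem}

Let $Y$ be a closed connected manifold of dimension $n=D-d$, with $d\geq3$. Consider the static compactification
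\begin{equation}
ds^2=\Omega^2(y)\big[-dt^2+a^2(t)\,dx^2+\tilde h_{mn}(y)dy^mdy^n\big].\label{static}
\end{equation}
Its Ricci tensor has
\begin{equation}
R_{00}=-(d-1)\frac{\ddot a}{a}+\frac{\tilde\nabla^2\Omega^{D-2}}{(D-2)\,\Omega^{D-2}} .
\end{equation}
Integrating over $Y$ gives
\begin{equation}
(d-1)\frac{\ddot a}{a}\int_Y\!\sqrt{\tilde h}\,\Omega^{D-2}=-\int_Y\!\sqrt{\tilde h}\,\Omega^{D-2}R_{00}.\label{gmn}
\end{equation}
This is the constraint obtained in \cite{Faruk}. Acceleration requires the SEC to fail on average.

The argument needs exact control of second derivatives of the metric. It therefore says nothing about a metric that is merely close to \eqref{static}, since a small ripple can carry a large curvature. Moreover, $R_{00}\geq0$ alone does not exclude dS once the moduli oscillate \cite{RT2}. The example of \cite{RT2} violates the NEC, and hence the SEC as defined above. To make progress we must use boosted timelike directions.

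\section{The Raychaudhuri equation and the no-go theorem without symmetry}

\subsection{The horizon inequality}

By the area of the boundary of a set $E\subset\Sigma$ we mean its perimeter in the induced metric. This is the ordinary area when the boundary is piecewise smooth. The perimeter is lower semicontinuous under pointwise convergence of sets and obeys the coarea formula \cite{EG}. Let $\cA(s)$ be the area of the boundary of $\{z\in\Sigma:\ell(z)>s\}$.

As in the Calabi--Yau volume estimate \cite{Yau}, we look back from a distant point. Near a horizon, $\ell$ drops from a large value to zero. The geodesics that arrive there from $q$ are highly boosted, so they carry a large flux through $\Sigma$.

\begin{lemma}\label{l2}
For every $s_0>0$,
\begin{equation}
\int_0^\infty\!\min\{s,s_0\}\,\cA(s)\,ds\leq DV+s_0\int_W\psi .\label{flux}
\end{equation}
\end{lemma}

\begin{proof}
Put $m(s)=\min\{s,s_0\}$. Then $m'+(D-1)m/s\leq D$, so $(mJ)'\leq(D+s_0\psi)J$. Let $G$ be the set of $v$ whose geodesic maximizes all the way to $\Sigma$. Integrating in $s$ and $v$ gives
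\begin{equation}
\int_Gm(b(v))\,J(b(v),v)\,dv\leq DV+s_0\int_W\psi.\label{f1}
\end{equation}

Each geodesic meets $\Sigma$ once and transversally, at a point $\Phi(v)$ that depends smoothly on $v$. Let $\cosh\alpha$ be its Lorentz factor there relative to the normal of $\Sigma$. Contract the volume form with the tangent of the geodesic and pull back by $\Phi$. For $v\in G$ this shows that
\begin{equation}
J(b(v),v)=\cosh\alpha\;|\det d\Phi|.\label{f2}
\end{equation}

Let $z=\Phi(v)$ with $v\in G$, so that $\ell(z)=b(v)$. Choose $z_1$ on the geodesic, slightly to the future of $z$. The function $\ell(\cdot,z_1)+\ell(z_1)$ is smooth near $z$, lies below $\ell$, and equals $\ell$ at $z$. Its gradient at $z$ is the unit tangent of the geodesic. Hence
\begin{equation}
|\nabla_\Sigma\ell|=\sinh\alpha\leq\cosh\alpha\label{f3}
\end{equation}
wherever $\ell|_\Sigma$ is differentiable. By Rademacher's theorem this covers almost every point of $\Sigma\cap I^-(q)$.

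Since $\Phi$ maps $G$ onto $\Sigma\cap I^-(q)$, the area formula with \eqref{f2} and \eqref{f3} shows that the left side of \eqref{f1} is at least
\begin{equation}
\int_{\Sigma\cap I^-(q)}m(\ell)\,|\nabla_\Sigma\ell|=\int_0^\infty m(s)\,\cA(s)\,ds .
\end{equation}
The equality is the coarea formula, applied to the Lipschitz functions $\max\{\ell,\epsilon\}$ as $\epsilon\to0$.
\end{proof}

An \emph{observer} is a smooth future-directed timelike curve $\cO$, parametrized by proper time, with $\cO(0)\in\Sigma$. It need not be a geodesic.

\begin{theorem}\label{t1}
Let $q=\cO(T)$ and $0<T_1<T$. Suppose that every Borel set $E$ with
\begin{equation}
\Sigma\cap I^-(\cO(T_1))\subset E\subset\Sigma\cap I^-(q)\label{sand}
\end{equation}
has boundary area at least $A>0$. Then
\begin{equation}
\boxed{A\,(T-T_1)\leq\sqrt{2DAV}+V\sqrt{C_k\|\rho\|_k}\,.}\label{main}
\end{equation}
\end{theorem}

\begin{proof}
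Put $\tau=T-T_1$. The reverse triangle inequality gives $\ell>\tau$ on $I^-(\cO(T_1))$. So for $0<s<\tau$ the set $\Sigma\cap\{\ell>s\}$ obeys \eqref{sand}, and $\cA(s)\geq A$.

Choose $s_0=\sqrt{2DV/A}$. If $s_0\geq\tau$, then $A\tau\leq\sqrt{2DAV}$ and we are done. Otherwise Lemmas \ref{l1} and \ref{l2} give
\begin{equation}
As_0\Big(\tau-\frac{s_0}{2}\Big)\leq DV+s_0V\sqrt{C_k\|\rho\|_k}.
\end{equation}
Dividing by $s_0$ gives \eqref{main}.
\end{proof}

\subsection{Eternal observers}

Suppose now that $\cO$ has infinite proper time. Its past is $P=I^-(\cO)$ and its event horizon is $\partial P$. Let $A$ be the boundary area of $P\cap\Sigma$. It is positive whenever $\Sigma$ has an open subset that the observer never sees. Let $V(T)$ and $\|\rho\|_k$ refer to $q=\cO(T)$.

\begin{theorem}\label{t2}
Assume $A>0$.

(i) If the SEC holds in $P\cap I^+(\Sigma)$, then
\begin{equation}
\liminf_{T\to\infty}\frac{V(T)}{T^2}\geq\frac{A}{2D}.\label{quad}
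\end{equation}

(ii) If $V(T)=o(T^2)$, then
\begin{equation}
\liminf_{T\to\infty}\Big(\frac{V(T)}{T}\Big)^2\|\rho\|_k\geq\frac{A^2}{C_k}.\label{mean}
\end{equation}

(iii) If $\rho\leq(D-1)H^2$ in $P\cap I^+(\Sigma)$, with $H>0$, then
\begin{equation}
\boxed{\liminf_{T\to\infty}\frac{V(T)}{T}\geq\frac{A}{(D-1)H}\,.}\label{sharp}
\end{equation}
\end{theorem}

\begin{proof}
Fix $0<A'<A$. We claim that for some $T_1$, every $E$ between $\Sigma\cap I^-(\cO(T_1))$ and $\Sigma\cap P$ has boundary area at least $A'$. Otherwise, taking $T_1=1,2,\dots$, we would find sets of boundary area below $A'$ that converge pointwise to $\Sigma\cap P$. This contradicts lower semicontinuity.

Hence \eqref{main} holds with $A'$ and this fixed $T_1$, for all $T>T_1$. In case (i) its last term vanishes. In case (ii) the term $\sqrt{2DA'V}$ is $o(T)$. In case (iii) take $k=\infty$, and note that the same term is $o(T)$ along any sequence on which $V/T$ is bounded. Finally let $A'\to A$.
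\end{proof}

Equation \eqref{mean} is the counterpart of the averaged constraint \eqref{gmn} in the absence of symmetry. Two examples show how far the theorem is optimal. We write $\omega_j$ for the area of the unit $j$-sphere.

A) Take a comoving observer in the flat slicing of dS$_D$. Then
\begin{equation}
A=\frac{\omega_{D-2}}{H^{D-2}},\qquad V(T)=\frac{\omega_{D-2}\,T}{(D-1)H^{D-1}}+O(1).
\end{equation}
Equality holds in \eqref{sharp}, and in \eqref{mean} for $k=\infty$.

B) Take a metric of the type studied in \cite{RT1},
\begin{equation}
ds^2=-dt^2+t^{2\alpha}dx^2+t^{2\beta}dy^2,\label{ex}
\end{equation}
with $t>0$, $x\in\mathbb R$ and $y$ in a flat $(D-2)$-torus. Choose $0<\beta<1$, and let $\alpha>1$ solve $\alpha(\alpha-1)=(D-2)\beta(1-\beta)$. The Ricci tensor is diagonal with $R_{00}=0$. Its spatial eigenvalues are $\alpha$ and $\beta$ times the positive quantity $[\alpha+(D-2)\beta-1]/t^2$, so the SEC holds. A comoving observer has a horizon at $|x|=t^{1-\alpha}/(\alpha-1)$, and $V(T)=O(T^{2+(D-2)\beta})$. Since $\beta$ can be arbitrarily small, the exponent in \eqref{quad} cannot be raised.

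The null Raychaudhuri equation turns Theorem \ref{t2} into a statement about light rays. Normalize the affine parameter on the generators of $\partial J^-(\cO(T))$ to unit frequency at the observer.

\begin{corollary}\label{c1}
Suppose that for all large $T$ these generators have affine length at most $\bar\lambda$ to the future of $\Sigma$. If $\rho\leq(D-1)H^2$ in $P\cap I^+(\Sigma)$, with $H\geq0$, then
\begin{equation}
A\leq\omega_{D-2}\,H\,\bar\lambda^{D-1}.\label{aff}
\end{equation}
\end{corollary}

The proof is in Appendix A. De Sitter space gives equality, with $\bar\lambda=1/H$. Setting $H=0$ gives a no-go theorem: under the SEC, an eternal observer with $A>0$ has past light cones of unbounded affine length.

\subsection{Compactifications}

Let $M=I\times\mathbb R^{p}\times Y$ with $p=d-1$, and let the slices of constant $t$ be spacelike Cauchy surfaces. Fix a reference metric $h_0$ on $Y$, of diameter $L$. The observer sits at $x=0$, $y=y_0$. The components of $g$ may depend on all of $t,x,y$, and we place no bound on their derivatives. Inequalities between metrics are inequalities of quadratic forms.

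\begin{theorem}\label{t3}
Let $a(0)=1$ and $0<H\leq\dot a/a\leq\kappa H$ on $[0,t_f]$. Put $e=a^2dx^2+h_0$, $\Sigma=\{t=0\}$ and $q=(t_f,0,y_0)$. Suppose that for some $\Lambda\geq1$,
\begin{equation}
-\Lambda^2dt^2+\Lambda^{-2}e\leq g\leq-\Lambda^{-2}dt^2+\Lambda^2e\label{bl}
\end{equation}
on $J^-(q)\cap\{t\geq0\}$. Define
\begin{gather}
N=Ht_f,\qquad N_1=1+2\Lambda^2HL,\nonumber\\
K=(2\kappa)^{p-1}\Lambda^{2D+4p-4}/p .
\end{gather}
Then
\begin{equation}
\sqrt{C_k\|\rho\|_k}\geq\frac{H}{KN}\Big[\frac{N-N_1}{\Lambda}-\sqrt{2DKN}\Big].\label{efold}
\end{equation}
In particular, the SEC implies $N\leq2N_1+2DK\Lambda^2$.
\end{theorem}

\begin{proof}
We may assume $N>N_1$. By \eqref{bl}, causal curves have $e$-speed at most $\Lambda^2$, and curves of $e$-speed below $\Lambda^{-2}$ are timelike. The lapse is at most $\Lambda$. The metric on the slices lies between $\Lambda^{-2}e$ and $\Lambda^2e$.

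It follows that $a|x|\leq\Lambda^2/H$ on $W$, and so
\begin{equation}
V\leq\Lambda^D\,\frac{\omega_{p-1}}{p}\Big(\frac{\Lambda^2}{H}\Big)^p\Vol(Y)\,t_f .
\end{equation}

Put $r_0=1/(2\kappa\Lambda^2H)$ and $t_1=N_1/H$. Start at any point of $\Sigma$ with $|x|<r_0$. At speed below $\Lambda^{-2}$ one can reach $x=0$ by the time $1/H$, and then $y_0$ by the time $t_1$. Trace this curve backwards from its endpoint, which lies in $I^-(q)$. It is timelike as long as it stays in $J^-(q)$, so it never leaves $I^-(q)$. Let $T_1$ be the observer's proper time at $t_1$. We have shown that every $E$ obeying \eqref{sand} contains $\{|x|<r_0\}\times Y$.

Now take the radial vector field $X$ of length $|x|/r_0$ for $|x|\leq r_0$ and $(r_0/|x|)^{p-1}$ outside. It has $|X|\leq1$, and its divergence is $p/r_0$ inside and zero outside. By the divergence theorem, the $e$-area of $\partial E$ is at least $\omega_{p-1}r_0^{p-1}\Vol(Y)$. We may therefore take
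\begin{equation}
A=\Lambda^{2-D}\omega_{p-1}r_0^{p-1}\Vol(Y).
\end{equation}
Then $V/A\leq KN/H^2$, while $T-T_1\geq(N-N_1)/(\Lambda H)$. Dividing \eqref{main} by $A$ gives \eqref{efold}. If $\rho=0$, then $(N-N_1)^2\leq2DK\Lambda^2N$, which gives the last claim.
\end{proof}

Every dS compactification \eqref{static} obeys \eqref{bl} for some $\Lambda$. So does any deformation of it within such bounds, whether by moduli, gravitational waves or Kaluza-Klein modes. Under the SEC such a phase lasts at most $\kappa(2N_1+2DK\Lambda^2)$ e-folds. If it lasts forever, the mean violation is asymptotically at least $H^2/(C_kK^2\Lambda^2)$.

Slower acceleration can also be excluded, provided the external metric settles down. The moduli may still fluctuate at order one.

\begin{theorem}\label{t4}
Let $a=t^\gamma$ with $\gamma>1$. Let $\Omega(y)>0$ be continuous, normalized by $\max\Omega=1$. Suppose that on the closure of the observer's past $P$, for large $t$,
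\begin{align}
g&\geq\Omega^2\big[-(1+\delta)dt^2+(1-\delta)a^2dx^2\big]+\Lambda^{-2}h_0,\nonumber\\
g&\leq\Omega^2\big[-(1-\delta)dt^2+(1+\delta)a^2dx^2\big]+\Lambda^{2}h_0,\label{as}
\end{align}
where $0\leq\delta(t)\to0$ and $\Lambda$ is any constant. Then, on $P$,
\begin{equation}
\boxed{\limsup_{t\to\infty}t^2\rho\geq p(\gamma-1)+\frac{p^2(\gamma-1)^2}{D-1}\,.}\label{pl}
\end{equation}
Moreover, there are constants $0<\epsilon<1$ and $c_k>0$ such that $\|\rho\|_k\geq c_k/t^2$ for all large $t$. The mean is taken over the past of $(t,0,y_0)$ after the time $\epsilon t$.
\end{theorem}

The proof is in Appendix B. The bound \eqref{pl} does not depend on the size $\Lambda$ of the fluctuations. The product of this FRW universe with a round sphere of dimension $n\geq2$ has $t^2\rho=p(\gamma-1)+p(\gamma-1)^2$ at late times. Hence \eqref{pl} is exact to first order in $\gamma-1$.

Theorems \ref{t3} and \ref{t4} contain the conclusion of \cite{Faruk} for dS and for every accelerating power law, and they show that it does not depend on the symmetry of the ansatz. As in \cite{Faruk}, no field equations enter. No violation of the NEC is implied either, since dS$_D$ obeys it.

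There are three limitations. First, the exact identity \eqref{gmn} holds at each instant, while our bounds concern $L^k$ means with $k>D/2$ over an extended period. Second, the SEC alone cannot forbid all horizons, as \eqref{ex} shows. This is why Theorem \ref{t2} constrains the growth of $V$, and why Theorem \ref{t4} restricts the internal metric. Third, we have not determined whether \eqref{bl} alone, with $\Lambda$ arbitrary, excludes every $\gamma>1$.

\appendix

\section{Volume swept by light cones}

We prove Corollary \ref{c1}. Since $\rho$ is finite, the NEC holds in $P\cap I^+(\Sigma)$. Each event $z$ of this region lies on $\partial J^-(\cO(T'))$, where $T'>0$ is the first time at which the observer sees it. Thus
\begin{equation}
z=\exp_{\cO(T')}(\lambda l),\qquad l=-\dot\cO+\hat n,
\end{equation}
with $\hat n$ a unit vector orthogonal to $\dot\cO$.

The product $g(\partial_{T'}z,\partial_\lambda z)$ is constant along each ray, because the variation is through null geodesics. It equals $1$ at $\lambda=0$. The volume element is therefore $j\,dT'\,d\lambda\,d\hat n$, where $j$ is the transverse area element of the light cone.

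A generator has no conjugate point in its interior. By the null Raychaudhuri equation and the NEC, $j^{1/(D-2)}$ is concave in $\lambda$, with initial value $0$ and slope $1$. Hence $j\leq\lambda^{D-2}$, and
\begin{equation}
V(T)\leq\frac{\omega_{D-2}\,\bar\lambda^{D-1}}{D-1}\,T+O(1).
\end{equation}
For $H>0$, comparison with \eqref{sharp} gives \eqref{aff}. The case $H=0$ follows by letting $H\to0$.

\section{Power-law acceleration}

We prove Theorem \ref{t4} by rescaling and comparing volumes along geodesics. For $\rho=0$ the comparison is the timelike measure contraction property, whose stability under limits was established in \cite{CM2,MRS}. Here the internal space collapses in the limit, and we keep the error terms.

\emph{Step 1: distances.} Let $\hat g=-d\hat t^2+\hat t^{2\gamma}d\hat x^2$ on $\hat t>0$, with distance $\hat\ell$ and volume $\widehat{\Vol}$. For large $\mu$ put
\begin{equation}
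\pi_\mu(t,x,y)=(t/\mu,\;\mu^{\gamma-1}x).
\end{equation}
Suppose that $z'_\mu\in P$, $\pi_\mu z_\mu\to\hat z$ and $\pi_\mu z'_\mu\to\hat z'$. We claim that
\begin{equation}
\ell(z_\mu,z'_\mu)/\mu\to\hat\ell(\hat z,\hat z').\label{conv}
\end{equation}
Replace $\delta$ by its supremum over the times after $z_\mu$, which tends to zero.

For the upper bound, a causal curve ending at $z'_\mu$ lies in $P$. By \eqref{as}, its length is at most that of its projection in the metric $-(1+\delta)dt^2+(1-\delta)a^2dx^2$. Up to constant rescalings that tend to one, this metric is $\mu^2\hat g$. Continuity of $\hat\ell$ gives the bound.

For the lower bound, assume $\hat\ell(\hat z,\hat z')>0$. Move at fixed $x$ from $z_\mu$ to a maximum of $\Omega$. This can be done along a timelike curve in a time independent of $\mu$. Stay at that maximum and follow a maximizing geodesic of $-(1-\delta)dt^2+(1+\delta)a^2dx^2$. Then move at fixed $x$ to $z'_\mu$, again in a bounded time. Traced backwards, this curve stays in $P$, as in the proof of Theorem \ref{t3}. Its length is at least $\mu[\hat\ell(\hat z,\hat z')-o(1)]$. This proves \eqref{conv}.

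By \eqref{as}, the volume element of $g$ on $P$ at late times lies within a constant factor $\Lambda_1$ of $\mu^d\,d\widehat{\Vol}\,d\Vol_{h_0}$.

\emph{Step 2: the model.} A timelike geodesic of $\hat g$ has a conserved momentum, whose size determines its comoving displacement monotonically. Hence timelike related points are joined by a unique geodesic.

Fix $S>1$ and $\hat T>S$, and put $\hat q=(\hat T,0)$ and $c=(\hat T-S)/(\hat T-1)$. Consider the map that sends $\exp_{\hat q}(sv)$ to $\exp_{\hat q}(csv)$. It takes $(1,0)$ to $(S,0)$. Along the axis, the transverse Jacobi fields that vanish at $\hat q$ are proportional to
\begin{equation}
\xi(\hat t)=\hat t^{\,\gamma}\int_{\hat t}^{\hat T}t'^{-2\gamma}dt' .
\end{equation}
The volume Jacobian of the map at $(1,0)$ is therefore $c\,[\xi(S)/\xi(1)]^p$. As $\hat T\to\infty$, we have $c\to1$, and the Jacobian tends to $S^{-p(\gamma-1)}$.

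Choose $\hat T$ large, and then a small closed ball $\hat U\subset I^-(\hat q)\cap\{\hat t>1/2\}$ about $(1,0)$. We can arrange that its image $\hat U_c$ obeys
\begin{equation}
c^{-D}\,\widehat{\Vol}(\hat U_c)\leq2S^{-p(\gamma-1)}\,\widehat{\Vol}(\hat U),
\end{equation}
and that every time in $\hat U_c$ is less than $2S$ times every time in $\hat U$.

\emph{Step 3: transfer to $g$.} Take $q=(\mu\hat T,0,y_0)$, $\Sigma=\{t=\mu/2\}$ and $U=\pi_\mu^{-1}(\hat U)$. By \eqref{conv}, $U\subset W$ for large $\mu$. The set $\pi_\mu(W)$ stays in a fixed compact set, so $V=O(\mu^d)$. Also $b(v)\leq2\mu\hat T$.

Let $U_c$ be the image of $U$ under $(s,v)\mapsto(cs,v)$, in the coordinates of Section II. If $z\in U$ has image $z_c$, then
\begin{equation}
\ell(z_c,q)=c\,\ell(z,q),\quad\ell(z,z_c)=(1-c)\,\ell(z,q).
\end{equation}
By \eqref{conv} these equalities pass to every limit as $\mu\to\infty$. By uniqueness of geodesics in the model, $\pi_\mu(U_c)$ eventually lies in any given neighborhood of $\hat U_c$. Hence, for large $\mu$,
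\begin{equation}
c^{-D}\Vol(U_c)\leq3\Lambda_1^2S^{-p(\gamma-1)}\Vol(U).\label{small}
\end{equation}
On the other hand, the definition of $\psi$ gives
\begin{equation}
(s^{1-D}J)'\leq\psi\,s^{1-D}J.\label{mcp}
\end{equation}

\emph{Step 4: the mean bound.} Integrating \eqref{mcp} from $cs$ to $s$ gives
\begin{equation}
J(s)\leq c^{1-D}\Big[J(cs)+\int_0^{b(v)}\psi J\,ds'\Big].
\end{equation}
Now integrate over the pairs $(s,v)$ that describe $U$:
\begin{equation}
\Vol(U)\leq c^{-D}\Vol(U_c)+2\mu\hat T\,c^{1-D}\int_W\psi.
\end{equation}
Choose $S$ so that the factor on the right of \eqref{small} is at most $1/2$. Since $\Vol(U)$ is bounded below by a multiple of $\mu^d$ and $V=O(\mu^d)$, Lemma \ref{l1} bounds $\mu^2\|\rho\|_k$ below by a positive constant. This is the second claim, with $t=\mu\hat T$ and $\epsilon=1/(2\hat T)$.

\emph{Step 5: the pointwise bound.} Suppose that \eqref{pl} fails. Then
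\begin{equation}
\limsup_{t\to\infty}t^2\rho<\nu+\frac{\nu^2}{D-1}
\end{equation}
for some $0<\nu<p(\gamma-1)$. By \eqref{as}, the geodesics from $q$ have $-dt/ds\geq(1+\delta)^{-1/2}$. For large $\mu$, the function $f=\nu/t(s)$ therefore obeys $f'+f^2/(D-1)>\rho$ along them.

Since $\psi(0)=0<f(0)$, \eqref{ric} gives $\psi<f$. Then \eqref{mcp} gives
\begin{equation}
J(s)\leq c^{1-D}J(cs)\Big(\frac{t(cs)}{t(s)}\Big)^{\nu\sqrt{1+\delta}}.
\end{equation}
On $U$ the ratio of times is at most $2S$. Integrate over $U$, use \eqref{small} and let $\mu\to\infty$. We obtain
\begin{equation}
1\leq3\Lambda_1^2\,(2S)^\nu S^{-p(\gamma-1)}.
\end{equation}
The constant $\Lambda_1$ does not depend on $S$, so this is false for large $S$. The contradiction proves \eqref{pl}.

\end{document}
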